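\documentclass[aps,prb,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\Pf}{{\rm Pf\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{The $k$--Point Functions of the Orthogonal and Symplectic Ensembles
       with an External Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernels of the Gaussian ensembles can be read off from the generating
function of the one--point function. We determine what remains of this
relation when a fixed matrix is added in the orthogonal and symplectic
cases. In the symplectic case it extends to every fixed matrix: each
$k$--point function results from applying one differential operator, which
depends on neither $k$ nor the level number, to a Pfaffian built from the
one--point generating function. For three or more levels, a single Pfaffian
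kernel exists exactly when the fixed matrix has rank at most one up to a
shift. In the orthogonal case there is no such extension. Unless the fixed
matrix is scalar, no $k$--point function with $3\le k\le N$ is an algebraic
function of finitely many functions of fewer than $k$ energies.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A system with both a regular and a chaotic component is commonly modeled by
$H+A$, where $H$ is a Gaussian random matrix and $A$ is a fixed matrix, the
external source. Depending on the symmetry, $H$ belongs to the orthogonal,
unitary or symplectic ensemble (GOE, GUE, GSE), with Dyson index
$\beta=1,2,4$. For $A=0$, all correlations are determinants or Pfaffians of
a kernel~\cite{Mehta}. Gr\"onqvist, Guhr and Kohler~\cite{GGK} showed that
this kernel is a difference quotient of the one--point generating function.
They pointed out that, by Ref.~\cite{Guhr}, the relation survives a source
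for $\beta=2$, and they left the cases $\beta=1,4$ open.

Borodin and Strahov~\cite{BS} extended the relation to general invariant
weights, and Kieburg and Guhr~\cite{KG} to a large class of factorizing
densities. Neither work treats a source for $\beta=1,4$. For a source of rank
one, Wang~\cite{Wang} found a Pfaffian kernel in the quaternionic Wishart
ensemble, and Mo~\cite{Mo} treated the real case by a contour integral. For
higher rank, the limiting edge distributions have been characterized by
stochastic operators~\cite{BV}.

Here we settle both open cases, for every source and every level number
$N\ge3$. The answer is positive for $\beta=4$, where we obtain an exact formula
for all correlations and decide when it can be reduced to one Pfaffian. It is
negative for $\beta=1$, in a sense that excludes much more than Pfaffians.

Several ingredients come from earlier work. The case of rank one in our
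symplectic formula rests on Wang's confluent determinant. Higher rank is
reached with the shift operators of Opdam and Heckman~\cite{Opdam,Heckman}.
That the symplectic group integral is elementary is known, see
Ref.~\cite{BH}. Algebraic constraints on Pfaffian correlations were studied
by Borodin and Rains~\cite{BR}. The work closest to our symplectic
non--existence proof is that of Luo~\cite{Luo} on $p$--adic ensembles. It also
uses random samples of points, minimal Zariski closures, and the alternative
between rank six and rank eight on five points. The orthogonal case combines
a counting argument in the tradition of Hilbert and Ostrowski~\cite{Ost} with
differential Galois theory.

Section~\ref{sec2} fixes the notation and lists the facts we quote.
Section~\ref{sec3} states the results, and Section~\ref{sec4} derives them. We
conclude in Section~\ref{sec5}. Three auxiliary statements are proved in the
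appendices.

\section{Correlation Functions and Group Integrals}
\label{sec2}

Let $H$ be an $N\times N$ self--adjoint real, complex or quaternionic matrix
with density proportional to $\exp(-\frac\beta2\tr H^2)$. Kramers pairs are
counted once. Let $a=(a_1,\ldots,a_N)$ be the eigenvalues of $A$ and put
$\Delta(x)=\prod_{i<j}(x_i-x_j)$. The correlation functions of $H+A$ are
\begin{equation}
R_k(x_1,\ldots,x_k)=\frac{C}{(N-k)!}\int|\Delta(x)|^\beta
 e^{-\frac\beta2\sum x_i^2}J_N^{(\beta)}(x;\beta a)\,dx_{k+1}\cdots dx_N
\label{Rk}
\end{equation}
for $k\le N$, with $R_0=1$, and $R_k=0$ for $k>N$. Here
\begin{equation}
J_N^{(\beta)}(x;b)=\int\exp\left(\re\tr UxU^\dagger b\right)dU
\end{equation}
is the normalized integral over the orthogonal, unitary or symplectic group,
with $x$ and $b$ read as diagonal matrices. It is entire, symmetric in $x$, and
invariant under exchange of $x$ and $b$.

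We call the correlations \emph{Pfaffian on an interval} $\Omega$ if there is a
$2\times2$ complex matrix function ${\bf K}(x,y)=-{\bf K}(y,x)^T$ such that
\begin{equation}
R_k(x_1,\ldots,x_k)=\Pf\left[{\bf K}(x_p,x_q)\right]_{p,q=1,\ldots,k}
\label{pfdef}
\end{equation}
for every $k$ and almost every point of $\Omega^k$. No regularity of ${\bf K}$
is required. Determinants and quaternion determinants are included.

For rapidly decaying functions put $\{\psi,\chi\}=\int(\psi\chi'-\psi'\chi)dt$.
De Bruijn's formula~\cite{dB} reads
\begin{equation}
\frac1{n!}\int\det\left[\psi_j(t_i),\psi_j'(t_i)\right]
_{j\le2n,\,i\le n}\,dt_1\cdots dt_n=\Pf\left[\{\psi_j,\psi_l\}\right] .
\label{bruijn}
\end{equation}
It holds with any measure in place of $dt$.

We also need the Dunkl operators in $r$ variables,
\begin{equation}
T_i^{\kappa}=\frac{\partial}{\partial x_i}
 +\kappa\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j} ,\qquad\kappa\ge0 ,
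\end{equation}
where $s_{ij}$ exchanges $x_i$ and $x_j$. We quote three
facts~\cite{Dunkl,Opdam,Heckman,deJeu}.
\begin{itemize}
\item[(D1)] The $T_i^\kappa$ commute. For each $c\in\C^r$ there is a unique
entire $E_c$ with $T_i^\kappa E_c=c_iE_c$ and $E_c(0)=1$. One has
$E_{\sigma c}(\sigma x)=E_c(x)$ for permutations $\sigma$.
\item[(D2)] For $\kappa=\beta/2$, the function $J_r^{(\beta)}(\cdot\,;c)$ is the
average of $E_{\sigma c}$ over all $\sigma$. Up to a factor, it is the only
symmetric entire $f$ with $p(T^\kappa)f=p(c)f$ for all symmetric polynomials $p$.
\item[(D3)] If $p$ and $f$ are symmetric, then
$p(T^\kappa)(\Delta f)=\Delta\,p(T^{\kappa+1})f$.
\end{itemize}

\section{Correlations, Generating Functions and External Sources}
\label{sec3}

We begin with $\beta=4$. Let $A$ have eigenvalues $a_1,\ldots,a_r,0,\ldots,0$,
where $0\le r\le N$. Put
\[
b_j=4a_j ,\qquad\rho=\lceil r/2\rceil ,\qquad n=N-\rho .
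\]
The only input is the one--point generating function of the GSE with $n$
levels $\lambda_i$ and no source,
\begin{equation}
Z_n(x,y)=\left\langle\prod_{i=1}^n
 \left(\frac{x-\lambda_i}{y-\lambda_i}\right)^2\right\rangle ,\qquad Z_0=1 .
\end{equation}
This is the function represented by a $4\times4$ supermatrix integral in
Ref.~\cite{GGK}. Define
\begin{equation}
K(x,y)=\frac{e^{y^2-x^2}}{2\pi}\,\im\frac{Z_n(x,y-i0)-1}{x-y} ,\qquad
I(x,y)=\int_x^yK(x,t)\,dt .
\label{KI}
\end{equation}
Let $\psi_j(t)=e^{b_jt-t^2}$ for $j\le r$. If $r$ is odd, add the function
$\psi_{r+1}(t)=t^{2n}e^{-t^2}$. For $j,l\le2\rho$ put
\begin{equation}
\varphi_j(x)=\psi_j(x)-2\int K(x,t)\psi_j(t)\,dt ,\qquad
G_{jl}=\{\varphi_l,\varphi_j\} .
\label{phi}
\end{equation}
Let $B$ be the $2\rho\times2k$ matrix with columns
$\varphi(x_1),\varphi'(x_1),\ldots,\varphi(x_k),\varphi'(x_k)$, and set
\begin{equation}
P_k=\Pf\begin{bmatrix}G&B\\-B^T&[{\bf I}(x_p,x_q)]_{p,q\le k}\end{bmatrix} ,
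\qquad
{\bf I}(x,y)=\begin{bmatrix}I&\partial_yI\\
 \partial_xI&\partial_x\partial_yI\end{bmatrix} .
\label{Pk}
\end{equation}
The function $P_k$ is entire and antisymmetric in $b_1,\ldots,b_r$. On such
functions we define
\begin{equation}
\D f=\prod_{i<j\le r}\left(T_i^1-T_j^1\right)\frac{f}{\Delta(b)} ,
\label{D}
\end{equation}
with Dunkl operators acting on $b$. Since $f/\Delta$ is symmetric, $\D$ is a
differential operator of order $r(r-1)/2$ with rational coefficients. It is the
identity for $r\le1$, and $\D f=(\partial_1-\partial_2)[f/(b_1-b_2)]$ for $r=2$.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $\beta=4$. If $b_1,\ldots,b_r$ are distinct and
non--zero, then $\D P_0\ne0$ and
\begin{equation}
R_k(x_1,\ldots,x_k)=\frac{\D P_k(x_1,\ldots,x_k)}{\D P_0} ,\qquad k=1,\ldots,N .
\label{main}
\end{equation}
For all other sources, $R_k$ is the limit of this expression.}
\medskip

For $r=0$ this is the symplectic result of Ref.~\cite{GGK} in our
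normalization. For general $r$ it keeps the essential feature of that result:
the size of the Pfaffian and the operator $\D$ do not depend on $N$, and every
entry comes from one generating function with two arguments. For $r=1$,
formula~(\ref{main}) has the form~(\ref{pfdef}), with $I$ in Eq.~(\ref{Pk})
replaced by
\begin{equation}
I(x,y)+\frac{\varphi_1(x)\varphi_2(y)-\varphi_2(x)\varphi_1(y)}
 {\{\varphi_1,\varphi_2\}} .
\label{rank1}
\end{equation}
The next result shows that no choice of kernel removes $\D$ in any other case.

\medskip\noindent
{\bf Theorem 2.} \emph{Let $\beta=4$ and $N\ge3$. The correlations are Pfaffian
on some interval if and only if $A$ has an eigenvalue of multiplicity at least
$N-1$. They are then Pfaffian on the whole line.}
\medskip

For $\beta=1$ we exclude a much larger class of formulae. Call a function $F$
of $k$ variables \emph{reducible} on an open box if there are a polynomial
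$\Pi(t,u_1,\ldots,u_m)$ and complex functions $u_1,\ldots,u_m$, each depending
on at most $k-1$ of the variables, with the following property. For almost
every $x$ in the box, $\Pi(\cdot\,,u(x))$ is a non--zero polynomial and $F(x)$
is one of its roots.

\medskip\noindent
{\bf Theorem 3.} \emph{Let $\beta=1$, let $A$ not be a multiple of the unit
matrix, and let $3\le k\le N$. Then $R_k$ is not reducible on any open box.}
\medskip

Already $R_3$ is therefore not a determinant, a Pfaffian or a finite sum of
these, even with matrix kernels of arbitrary size. Derivatives with respect to
parameters, as in Eq.~(\ref{main}), do not help, since they again give
polynomials in functions of two energies. Nor does the hierarchy close at a
higher order. The hypotheses cannot be weakened: for scalar $A$ the
correlations are those of the shifted GOE, and $k=3$ is the first order at
which a formula in two--point functions can fail.

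Combining this with the known unitary case, we obtain the complete list. For
$N\ge3$, the correlations of $H+A$ are Pfaffian exactly if $\beta=2$, or
$\beta=4$ and $A$ is a scalar plus a matrix of rank at most one, or $\beta=1$
and $A$ is a scalar.

\section{Derivation of the Results}
\label{sec4}

In Section~\ref{sec41}, $c$ denotes non--zero constants that depend only on $N$
and $r$.

\subsection{Gaussian Symplectic Ensemble: Exact Formula}
\label{sec41}

We first reduce the symplectic group integral to a determinant. Let
$W(\lambda;b)$ be the $2N\times2N$ determinant with columns
$f(\lambda_1),f'(\lambda_1),\ldots,f(\lambda_N),f'(\lambda_N)$, where
\[
f(t)=(1,t,\ldots,t^{2N-r-1},e^{b_1t},\ldots,e^{b_rt})^T .
\]
We claim that
\begin{equation}
\D W(\lambda;b)=c\,\Delta(b)\,(b_1\cdots b_r)^{2N-2r+1}\,
 \Delta(\lambda)^4J_N^{(4)}(\lambda;b,0,\ldots,0) .
\label{key}
\end{equation}
For $r=0$ this is the confluent Vandermonde determinant, so let $r\ge1$.

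Write $J^{(\beta)}=J_r^{(\beta)}(b;w)$ and let the Dunkl operators act on $b$.
By (D2) and (D3),
\[
\Delta(T^1)J^{(2)}=q(w)\,\Delta J^{(4)} ,\qquad
\Delta(T^1)\left(\Delta J^{(4)}\right)=c_0J^{(2)}
\]
for some function $q$, where $c_0$ is the number $\Delta(T^1)\Delta$. Composing
the two relations gives $c_0q(w)=\Delta(w)^2$. Hence
\begin{equation}
\Delta(T^1)J_r^{(2)}(b;w)=c\,\Delta(w)^2\Delta(b)J_r^{(4)}(b;w) .
\label{shift}
\end{equation}

By analyticity we may assume in Eq.~(\ref{key}) that the $\lambda_i$ are
distinct and negative, and that the $b_j$ are distinct and positive. Consider
two invariant functions of a positive $r\times r$ matrix with eigenvalues $b$,
quaternionic and complex respectively:
\[
u_4=(\textstyle\prod b_j)^{2N-2r+1}J_N^{(4)}(\lambda;b,0) ,\qquad
u_2=(\textstyle\prod b_j)^{2N-r}J_{2N}^{(2)}(\lambda,\lambda;b,0) .
\]
We extend them by zero outside the positive cone. For a quaternionic
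$N\times r$ matrix $X$, the Gaussian integral of
$\exp\re\tr(X^\dagger\lambda X-wX^\dagger X)$ is a constant times
\[
g(w)=\prod_{i,j}(w_j-\lambda_i)^{-2} .
\]
In polar coordinates this says that the matrix Laplace transform of $u_4$ is
$cg$. The same calculation with complex $2N\times r$ matrices and doubled
$\lambda$ shows that the Laplace transform of $u_2$ is also $cg$. Fourier
inversion on the two matrix spaces gives
\[
u_\beta(b)=c\lim_{\epsilon\to0}\int_{\mathbb R^r}J_r^{(\beta)}(b;i\xi)\,g(i\xi)\,
 e^{-\epsilon|\xi|^2}\Delta(\xi)^\beta d\xi ,\qquad\beta=2,4 .
\]
The regularization is a convolution with a Gaussian. It therefore converges
locally with all derivatives inside the cone, where $u_\beta$ is smooth.
Equation~(\ref{shift}) now gives $\Delta(T^1)u_2=c\,\Delta(b)u_4$. The
Harish-Chandra--Itzykson--Zuber formula gives
$u_2=c\,W/(\Delta(b)\Delta(\lambda)^4)$. This proves Eq.~(\ref{key}).

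Next we identify the kernel~(\ref{KI}), following the source--free theory of
Refs.~\cite{GGK,BS}. Let $v(t)=(t^je^{-t^2})_{0\le j<2n}$ and
$M_{jl}=\{v_j,v_l\}$. By Eq.~(\ref{bruijn}), $\Pf M>0$. Put
$\tilde I(x,y)=-v(x)^TM^{-1}v(y)$. The skew--orthogonal projection onto the span
of the $v_j$ is
\[
(Q\psi)(x)=\{\psi,\tilde I(x,\cdot)\}=2\int\psi(t)\,\partial_t\tilde I(x,t)\,dt .
\]
For non--real $y$ let $\chi(t)=e^{-t^2}/(y-t)$. Form the determinant of the
$2n+1$ functions $v_j,\chi$, using values and derivatives at
$\lambda_1,\ldots,\lambda_n$ and values at $x$. By the Cauchy--Vandermonde
formula it equals
\[
\frac{e^{-x^2}}{y-x}\,\Delta(\lambda)^4\prod_ie^{-2\lambda_i^2}
 \left(\frac{x-\lambda_i}{y-\lambda_i}\right)^2 .
\]
The determinant does not change if $\chi$ is replaced by $\chi-Q\chi$. Expand it
along the last column and apply Eq.~(\ref{bruijn}). Every minor containing
$\chi-Q\chi$ integrates to zero. Thus $(\chi-Q\chi)(x)=e^{-x^2}Z_n(x,y)/(y-x)$,
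that is,
\[
e^{-x^2}\,\frac{Z_n(x,y)-1}{x-y}
 =2\int\frac{e^{-t^2}\partial_t\tilde I(x,t)}{y-t}\,dt .
\]
The imaginary part at $y-i0$ gives $K=\partial_y\tilde I$. Since
$\tilde I(x,x)=0$, we obtain $I=\tilde I$ and $\varphi_j=\psi_j-Q\psi_j$.

Up to a fixed sign, $W(x;b)e^{-2\sum x_i^2}$ is the determinant in
Eq.~(\ref{bruijn}) for the $2N$ functions $v_j,\varphi_l$. Their matrix of skew
products is $\widehat M=M\oplus(-G)$. Apply Eq.~(\ref{bruijn}) to the measure
$dt+\sum_pg_p\delta(t-x_p)dt$ and take the coefficient of $g_1\cdots g_k$. If $G$
is invertible, the result is $\Pf\widehat M\,\Pf(-V^T\widehat M^{-1}V)$, where
the columns of $V$ are the values and derivatives of the $2N$ functions at the
$x_p$. Hence
\begin{align*}
\frac1{(N-k)!}\int W(x;b)e^{-2\sum x_i^2}dx_{k+1}\cdots dx_N
&=c\,\Pf G\;\Pf\left([{\bf I}(x_p,x_q)]+B^TG^{-1}B\right)\\
&=c\,P_k ,
\end{align*}
with $c$ independent of $k$. The equality of the outer terms is a polynomial
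identity in $G$, so it holds for singular $G$ too.

We now apply $\D$ and use Eq.~(\ref{key}). This gives
$\D P_k=\gamma(b)R_k$ for $0\le k\le N$. The factor $\gamma(b)$ is independent of
$k$ and is non--zero for distinct non--zero $b_j$. Since $R_k$ is continuous in
$b$, Theorem~1 follows. For $r=1$ the same calculation, with $\Pf G\ne0$, gives
the kernel~(\ref{rank1}). That kernel has rank $2N$, so its Pfaffians vanish for
$k>N$.

\subsection{Gaussian Symplectic Ensemble: Existence of a Single Kernel}
\label{sec42}

Adding a scalar to $A$ translates the spectrum. The sufficiency in Theorem~2
therefore follows from the cases $r=0,1$ above.

Conversely, suppose that Eq.~(\ref{pfdef}) holds on a bounded interval $\Omega$.
Almost every sequence in $\Omega$ consists of distinct points and satisfies
Eq.~(\ref{pfdef}) on all its finite subsets. Let $Y$ be the first $N-3$ points of
such a sequence and $S$ the set of the others. Take the Schur complement of the
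block of ${\bf K}$ belonging to $Y$. The resulting kernel on $S$ has the Pfaffian
\[
p(x,y,z)=R_N(x,y,z,Y)/R_{N-3}(Y)\ne0
\]
on three points, and the Pfaffian zero on four, five and six points.

Appendix~\ref{appA} shows that, after passing to an infinite subset of $S$, one
of the following holds.
\begin{itemize}
\item[(a)] For each $z$, all $7\times7$ determinants $\det[p(x_i,y_j,z)]$ at
distinct points vanish.
\item[(b)] There are $f:S\to\C^3$ and an antisymmetric $\varepsilon$ such that
$p=d\cdot\left(\varepsilon(x,y)+\varepsilon(y,z)+\varepsilon(z,x)\right)$, where
$d=\det[f(x),f(y),f(z)]$.
\end{itemize}

We exclude (b) by the quartic level repulsion. In case (b), the quotient $q=p/d$
satisfies
\begin{equation}
q(y,z,z')-q(x,z,z')+q(x,y,z')-q(x,y,z)=0 .
\label{cocycle}
\end{equation}
The first task is to make $f$ analytic. By Eq.~(\ref{key}) with $r=N$, the
functions $p(\cdot\,,y,z)$ span a space whose dimension is bounded uniformly for
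distinct non--zero $b_j$. By continuity the bound holds for all sources. So $p$
is a trilinear form in $\phi(x),\phi(y),\phi(z)$ for some entire map
$\phi:\C\to\C^D$.

Choose a minimal Zariski closed set $\mathcal Z\subset\C^{D+3}$ that contains
$(\phi(x),f(x))$ for infinitely many $x\in S$, and keep only these $x$. Then
$\mathcal Z$ is irreducible, and every infinite subset of $S$ has dense image in
it. After clearing denominators, Eq.~(\ref{cocycle}) therefore holds on
$\mathcal Z^4$, while $d$ does not vanish identically on $\mathcal Z^3$.

Since $S$ has an accumulation point, the components of $\phi$ satisfy the same
polynomial relations on $S$ as on $\C$. The function field of $\mathcal Z$ is thus
a finitely generated extension of the field they generate. This extension can be
embedded in the meromorphic functions on a small disc: send a transcendence basis
to algebraically independent exponentials, and a primitive element to a branch of
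its minimal equation. On a smaller disc we obtain a holomorphic $f$ which has
linearly independent components and satisfies Eq.~(\ref{cocycle}).

For generic $x$ and $z$, the determinant $d$ has a simple zero at $y=x$, whereas
$p$ has a zero of order at least four. Differentiating Eq.~(\ref{cocycle}) in $y$
at $y=x$ gives $\partial_xq(x,z,z')=0$. As $q$ is antisymmetric, it vanishes. This
contradicts $p\ne0$.

So (a) holds. By the identity theorem it holds for all complex $x_i,y_j,z$. It
holds for almost every $Y$, and hence for every $Y$. We divide out the factors
that depend on only one of $x$ and $y$, and set $z$ and $Y$ to zero. It follows
that the kernel
\begin{equation}
(x-y)^4J_N^{(4)}(x,y,0,\ldots,0;4a)
\label{two}
\end{equation}
has rank at most six. Appendix~\ref{appB} shows that its rank is at least seven
unless $A$ has an eigenvalue of multiplicity at least $N-1$. This proves
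Theorem~2.

\subsection{Gaussian Orthogonal Ensemble}
\label{sec43}

Suppose that $R_k$ is reducible on a box. We may shrink the box and permute the
variables so that it lies in the chamber $x_1<\cdots<x_k$. Since $k\ge3$, we may
divide by factors depending on one or two energies. Thus the function
\begin{equation}
\Phi(x)=\int_{\mathbb R^{N-k}}J_N^{(1)}(x,\lambda;a)\prod_{p,i}|x_p-\lambda_i|\,
 |\Delta(\lambda)|\,e^{-\sum\lambda_i^2/2}d\lambda
\label{Phi}
\end{equation}
is reducible. It is real analytic in the chamber. To see this, split the integral
according to the ordering of the $\lambda_i$ and $x_p$, and map each piece affinely
to a fixed domain.

Choose $M$ points $x_{p,1},\ldots,x_{p,M}$ in the $p$--th side of the box. For
$\tau\in\{1,\ldots,M\}^k$ write $x_\tau=(x_{1,\tau_1},\ldots,x_{k,\tau_k})$. The
functions $u_1,\ldots,u_m$ take at most $mM^{k-1}$ values on this grid, and these
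determine the $M^k$ numbers $\Phi(x_\tau)$ up to finitely many choices. For almost
every grid, the array of these numbers thus lies in a fixed algebraic cone of
dimension at most $mM^{k-1}+1$. For large $M$ there is consequently a non--zero
homogeneous polynomial $\mathcal Q$ with
\begin{equation}
\mathcal Q\left((\Phi(x_\tau))_\tau\right)=0 .
\label{Q}
\end{equation}
By analyticity, this holds for every grid contained in the chamber.

Let $\Phi^+$ be the integral~(\ref{Phi}) with $x_p-\lambda_i$ in place of
$|x_p-\lambda_i|$. It is entire of exponential type. If all $x_p$ are shifted by
$X\to+\infty$, then $\Phi-\Phi^+=O(e^{-X^2/4})$. Hence
$\mathcal Q((\Phi^+(X+x_\tau))_\tau)$ is an entire function of $X$, of exponential
type, which decays faster than any exponential on the positive axis. Its Laplace
transform is entire and vanishes at infinity, so the function is zero. Therefore
$\Phi^+$ satisfies Eq.~(\ref{Q}) for all complex grids.

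We now extract a $k\times k$ group integral from $\Phi^+$. Writing $U_p$ for the
columns of $U\in{\rm O}(N)$, we have
\begin{equation}
\Phi^+(X+x)=X^{k(N-k)}\int e^{Xh(U)}
 \exp\Big(\sum_{p\le k}x_pU_p^TAU_p\Big)\left(g_0(U)+O(1/X)\right)dU ,
\label{stat}
\end{equation}
where $h(U)=\sum_{p\le k}U_p^TAU_p$. The function $g_0$ is smooth and positive, and
it depends only on the last $N-k$ columns. The error term is a polynomial in $1/X$
with smooth coefficients.

Let $\alpha$ run over the distinct eigenvalues of $A$, with multiplicities
$m_\alpha$. The function $h$ is critical where $U_1,\ldots,U_k$ span an invariant
subspace of $A$. The critical manifolds are labeled by the numbers
$0\le k_\alpha\le m_\alpha$ of eigenvalues $\alpha$ in this subspace, with
$\sum k_\alpha=k$. Each has a non--degenerate normal Hessian of constant signature.
Its critical value is $\sum k_\alpha\alpha$, and its codimension is
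$\delta=k(N-k)-\sum k_\alpha(m_\alpha-k_\alpha)$.

Put $X=iT+s\log T$ with fixed real $s$, and let $T\to\infty$. We apply the method of
stationary phase~\cite{Hoer}, with $T^{sh}$ included in the amplitude. Away from the
critical manifolds the contribution is $O(T^{-\infty})$. Near one of them, with
critical value $h_0$, we localize to a neighborhood where $|s(h-h_0)|<1/2$. There
each derivative of $T^{s(h-h_0)}$ is $O(T^{1/2}\log^CT)$. The remainder, which gains
a factor $1/T$, is therefore of lower order than $T^{sh_0-\delta/2}$.

The leading term is invariant under rotations of the first $k$ columns. It is thus a
multiple of $J_k^{(1)}(x;b)$, where $b$ contains each $\alpha$ exactly $k_\alpha$
times. The coefficient is independent of $x$, and its modulus is a positive constant
times $T^{sh_0-\delta/2}$. We have
\[
sh_0-\frac\delta2=-\frac{k(N-k)}2+\sum_\alpha\sum_{j=1}^{k_\alpha}\ell_{\alpha j}(s) ,
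\qquad\ell_{\alpha j}(s)=s\alpha+\frac{m_\alpha+1}2-j .
\]
For all but finitely many $s$, the $N$ numbers $\ell_{\alpha j}(s)$ with
$j\le m_\alpha$ are distinct. A single critical manifold then dominates, namely the
one that selects the $k$ largest of them.

As $A$ is not scalar, the convex function $\max_\alpha\ell_{\alpha1}(s)$ has a corner.
For $s$ near this corner, the two largest numbers belong to different eigenvalues, so
the dominant $b$ is not scalar. Since $\mathcal Q$ is homogeneous, we can pass to the
limit and obtain
\[
\mathcal Q\left((J_k^{(1)}(x_\tau;b))_\tau\right)=0
\]
for all grids. Appendix~\ref{appC} shows that the $M^k$ functions
$J_k^{(1)}(x_\tau;b)$ are algebraically independent. This contradiction proves
Theorem~3.

\section{Summary and Conclusion}
\label{sec5}

An external source separates the three Gaussian ensembles. In the unitary case the
determinant structure is known to persist. In the symplectic case the one--point
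generating function still yields all correlations, for every source, through the
operator~(\ref{D}). This operator can be dispensed with exactly for rank at most one,
up to a shift. In the orthogonal case every non--scalar source makes each correlation
function of order $3\le k\le N$ algebraically irreducible to functions of fewer
energies. Exact formulae in terms of two--point kernels must then contain
transcendental operations, such as the contour integral of Ref.~\cite{Mo}.

All statements concern finite $N$. Theorem~3 does not prevent Pfaffian structures from
emerging in scaling limits. Since the size of formula~(\ref{main}) does not grow with
$N$, it is a natural starting point for studying such limits for $\beta=4$ at fixed
rank.

\appendix

\section{Pfaffian kernels with three particles}
\label{appA}

Let ${\bf K}$ be a kernel on an infinite set $S$ whose Pfaffians $p$ on three points
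are non--zero, and whose Pfaffians on four, five and six points vanish. We prove the
alternative (a), (b) of Section~\ref{sec42}. Regard ${\bf K}$ as an alternating form
on $\bigoplus_{y\in S}\C_y^2$, and let $\mathcal V$ be the quotient by its null space.

For a triple $\mathcal B\subset S$, let $C^{\mathcal B}$ be the Schur complement of its
block. By the conditions on four and five points, the diagonal blocks of
$C^{\mathcal B}$ vanish and the other blocks have rank at most one. So ${\bf K}$ has
rank six or eight on each set of five points. By Ramsey's theorem we may assume that
this rank is constant.

If the rank is six, then $C^{\mathcal B}=0$ and $\dim\mathcal V=6$. In this case
$p(x,y,z)$ is a constant times $\omega_x\wedge\omega_y\wedge\omega_z$, where $\omega_x$
is the bivector of the plane $\C_x^2$. For fixed $z$ this is a pairing on the
six--dimensional space $\Lambda^2(\mathcal V/\C_z^2)$, and (a) follows.

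Let the rank be eight. On a pair $y,z$ outside $\mathcal B$, the form $C^{\mathcal B}$
is $\alpha_{yz}\wedge\alpha_{zy}$, with non--zero covectors $\alpha_{yz}$ on $\C_y^2$
and $\alpha_{zy}$ on $\C_z^2$. On three points $1,2,3$ outside $\mathcal B$ it is
\[
\alpha_{12}\wedge\alpha_{21}+\alpha_{13}\wedge\alpha_{31}+\alpha_{23}\wedge\alpha_{32} .
\]
Call one of these points \emph{aligned} if its two covectors are proportional. The
Pfaffian of this form vanishes, so at least one point is aligned. The null space of the
form is as follows.
\begin{itemize}
\item If all three points are aligned, it has dimension four.
\item If exactly $2$ and $3$ are aligned, it is $\ker\alpha_{21}\oplus\ker\alpha_{31}$.
\item If only $3$ is aligned, with $\alpha_{32}=t\alpha_{31}$, it is given by
$\alpha_{12}=\alpha_{21}=\alpha_{31}=\alpha_{13}+t\alpha_{23}=0$. This is the sum of
$\ker\alpha_{31}$ and a line in $\C_1^2\oplus\C_2^2$ with both components non--zero.
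\end{itemize}

Fix six points, and let $\mathcal N$ be the null space of ${\bf K}$ restricted to them.
For any three of them, with $\mathcal B$ the other three, restriction identifies
$\mathcal N$ with the null space just described. Suppose that $\dim\mathcal N=2$, and
let $L_i\subset\mathcal N$ consist of the vectors vanishing at the point $i$. Every
triple then shows one of the patterns $(\mathcal N,L,L')$ or $(L,L,L')$, with distinct
lines $L,L'$.

If some $L_i$ equals $\mathcal N$, the other five are distinct lines, and three of them
fit neither pattern. Otherwise no three of the lines are equal and no three are
pairwise distinct, which allows at most four points. Both cases are impossible. Hence
$\dim\mathcal N=4$, and all points are always aligned.

The line $\ker\alpha_{yz}\subset\C_y^2$ is the projection of the null space of ${\bf K}$
on $\mathcal B\cup\{y,z\}$. It thus depends only on $y$ and this set of five points. By
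alignment it does not change when one of the four other points is replaced. So it
depends on $y$ alone. Let $\eta_y$ span this line, and complete it by $\theta_y$ to a
basis of determinant one.

The vector $\eta_y$ is null for every $C^{\mathcal B}$ with $y\notin\mathcal B$. In
$\mathcal V$, the span $\mathcal U$ of all $\eta_y$ therefore lies in the span of the
three planes of every triple. In particular $\dim\mathcal U\ge3$, and any three
$\theta_y$ span a space of dimension $6-\dim\mathcal U$ modulo $\mathcal U$. If this
dimension were below three, all $\theta_y$ together would span the same dimension. Then
$\dim\mathcal V=6$, which is excluded. So $\dim\mathcal U=3$.

Choose a basis $e_1,e_2,e_3$ of $\mathcal U$ with ${\bf K}(e_3,\mathcal U)=0$, and let
$f(y)$ be the coordinates of $\eta_y$. Then
\[
p(x,y,z)=\pm\det[f(x),f(y),f(z)]\;\Pf(e_1,e_2,e_3,\theta_x,\theta_y,\theta_z) ,
\]
where the last factor is the Pfaffian of the Gram matrix of ${\bf K}$. Expanding it
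along $e_3$ gives a cyclic sum of terms $\varepsilon_0(x,y)w(z)$, with $\varepsilon_0$
antisymmetric and $w(z)={\bf K}(e_3,\theta_z)$. Since $p\ne0$, the function $w$ vanishes
at no more than two points. We delete these points, replace $f$ by $wf$, and put
$\varepsilon(x,y)=\pm\varepsilon_0(x,y)/(w(x)w(y))$. This gives (b).

\section{Rank of the two--level kernel}
\label{appB}

We compute the rank of the kernel~(\ref{two}). Put $b=4a$ and
\[
F(x)=\frac1{2\pi i}\oint\frac{e^{xw}\,dw}{\prod_{j=1}^N(w-b_j)^2} ,
\]
with the contour surrounding all $b_j$. We use Eq.~(\ref{key}) with $r=2$ and with the
two arguments of $J_N^{(4)}$ exchanged. Taking divided differences gives
$W(b;x,y)/\Delta(b)^4=\pm(F'(x)F(y)-F(x)F'(y))$. Up to a constant and the factor
$(xy)^{2N-3}$, the kernel~(\ref{two}) is therefore
\begin{align}
L(x,y)={}&(x-y)^2\left[F''(x)F(y)-2F'(x)F'(y)+F(x)F''(y)\right]\nonumber\\
&-2(x-y)\left[F'(x)F(y)-F(x)F'(y)\right] .
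\label{L}
\end{align}
By continuity this also holds if some $b_j$ coincide.

The function $F$ is a sum of terms $e^{b_jx}$ with non--zero polynomial coefficients.
Suppose that $\sum_ix^i\pi_i(\partial)F=0$ for some polynomials $\pi_i$. Comparing top
powers of $x$ shows that the last non--zero $\pi_i$ vanishes at every $b_j$.

If the $b_j$ take at least three values, the nine functions $x^iF^{(j)}$ with
$0\le i,j\le2$ are thus linearly independent. The first line of Eq.~(\ref{L}) pairs the
index $(i,j)$ with $(2-i,2-j)$, with non--zero coefficients. The second line only pairs
indices of smaller total degree. The coefficient matrix is anti--triangular, and the rank
is nine.

Now let the $b_j$ take two values. An affine change does not affect the rank, so we take
the values to be $\pm1$, with multiplicities $m_\pm$. Integration by parts gives
\[
xF''=xF+\sigma F'+\delta F ,\qquad\sigma=2N-2 ,\qquad\delta=2(m_+-m_-) .
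\]
The eight functions $u_i=x^iF$ and $v_i=x^iF'$ with $0\le i\le3$ are linearly
independent. In this basis $xyL(x,y)$ has a symmetric coefficient matrix whose only
possible non--zero entries are
\begin{gather*}
(u_3,u_1)=2 ,\quad(u_2,u_2)=-4 ,\quad(u_3,u_0)=\delta ,\quad(u_2,u_1)=-\delta ,\\
(v_2,u_1)=\sigma-2 ,\quad(v_1,u_2)=2-2\sigma ,\quad(v_0,u_3)=\sigma ,\quad
(v_3,v_1)=-2 ,\quad(v_2,v_2)=4 .
\end{gather*}
Omit $u_0$. The rows $v_0$ and $v_3$ each have a single entry, so the remaining
$7\times7$ determinant is
\[
4\sigma^2\det\begin{bmatrix}0&-\delta&\sigma-2\\-\delta&-4&0\\\sigma-2&0&4\end{bmatrix}
 =256\,\sigma^2(m_+-1)(m_--1) .
\]
It is non--zero when both multiplicities are at least two.

\section{Algebraic independence of orthogonal group integrals}
\label{appC}

Let $k\ge3$, let $b\in\mathbb R^k$ be non--scalar, and put $J=J_k^{(1)}(\cdot\,;b)$. We
show that the $M^k$ functions $J(x_\tau)$ are algebraically independent over the field
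$\mathcal K$ of rational functions of the $kM$ grid variables.

Let $\mathcal O$ be the orbit of $b$ under permutations, and take $\kappa=1/2$. By (D1),
the vector $\Psi=(E_c)_{c\in\mathcal O}$ solves the Knizhnik--Zamolodchikov system
\begin{equation}
\partial_i\Psi=\Big(C_i+\frac12\sum_{j\ne i}\frac{S_{ij}-1}{x_i-x_j}\Big)\Psi .
\label{KZ}
\end{equation}
Here $C_i$ is diagonal with entries $c_i$, and $S_{ij}$ is the action of the
transposition on $\C^{\mathcal O}$.

\emph{Step 1: linear independence.} By (D2), $J$ is the average of the $E_c$. Let $p_c$ be
a polynomial that equals one at $c$ and zero on the rest of $\mathcal O$. Then
$E_c=|\mathcal O|\,p_c(T)J$. Thus every $E_c$ is a combination of derivatives of $J$ with
rational coefficients.

The $E_c$ are linearly independent over $\C(x)$. Indeed, suppose that $\sum r_cE_c=0$ with
polynomials $r_c$ of maximal degree $e$. Applying $T_i$ gives a relation of degree at most
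$e$, in which the part of $r_c$ of degree $e$ is multiplied by $c_i$. Applying a suitable
$p_c(T)$ gives a relation whose part of degree $e$ is non--zero at exactly one $c$. By
permuting the variables we obtain such a relation for every $c$. These relations have a
non--zero determinant, so $\Psi=0$, which is false.

The curvature of the system~(\ref{KZ}) is rational and annihilates $\Psi$. It therefore
vanishes, and the system is integrable.

\emph{Step 2: monodromy.} Let $x_1$ move in the plane punctured at $x_2,\ldots,x_k$, and let
$g_2,\ldots,g_k$ be standard free generators of the fundamental group. A word in the $g_j$
is called \emph{Brunnian} if it becomes trivial whenever one generator is set to one. We
claim that the monodromy $\mu_b$ of Eq.~(\ref{KZ}) maps the Brunnian words onto an infinite
group.

Otherwise there is an $e\ge1$ with $\mu_b(\gamma)^e=1$ for all Brunnian $\gamma$. Rescaling
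$x$ shows that $\mu_{\epsilon b}$ is conjugate to $\mu_b$ for $\epsilon>0$. Letting
$\epsilon\to0$, we obtain the same identity for the monodromy $\mu_0$ of the system with all
$C_i=0$.

As $b$ is not scalar, $\C^{\mathcal O}$ contains the standard representation of the
permutation group, of dimension $k-1$. We restrict $\mu_0$ to it. The residue
$(S_{1j}-1)/2$ has the simple eigenvalue $-1$, and its other eigenvalues are zero. The
solutions holomorphic at $x_j$ therefore form a hyperplane, and $\det\mu_0(g_j)=1$. Hence
$\mu_0(g_j)=1+\nu_j$, with $\nu_j$ nilpotent of rank at most one.

For $j\ge3$, the word $g_2g_j$ is conjugate to a simple loop enclosing only $x_2$ and $x_j$.
By integrability, its trace does not change as $x_j$ moves to $x_2$ inside this loop. In the
limit the residue is $(S_{12}+S_{1j}-2)/2$, with non--zero eigenvalues $-1/2$ and $-3/2$.
The trace is thus $(k-1)-4$, which means that $\tr\nu_2\nu_j=-4$. Consequently $\nu_2\ne0$
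and
\begin{equation}
[\nu_2,[\nu_2,\nu_j]]=-2\nu_2\nu_j\nu_2=8\nu_2 .
\label{sl2}
\end{equation}

Let $F_j$ be the normal closure of $g_j$. Put $H_2=F_2$ and $H_j=[H_{j-1},F_j]$. All elements
of $H_k$ are Brunnian. Let $\mathfrak h_j$ be the Lie algebra of the Zariski closure of
$\mu_0(H_j)$. It is an ideal in the Lie algebra of the closure of the whole monodromy group,
and it contains $[\mathfrak h_{j-1},\nu_j]$~\cite{Borel}. Since $\nu_2\in\mathfrak h_2$,
Eq.~(\ref{sl2}) gives $\nu_2\in\mathfrak h_j$ for all $j$ by induction. The closure of
$\mu_0(H_k)$ thus has positive dimension, so its elements cannot all satisfy $g^e=1$. This
proves the claim.

\emph{Step 3: the Galois group.} Take one copy of the system~(\ref{KZ}) in the variables
$x_\tau$ for each $\tau$, with local solution space $V_\tau$. The components of all these
solutions generate a Picard--Vessiot extension $\mathcal L$ of $\mathcal K$. Its Galois group
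$\mathcal G$ is a linear algebraic group with fixed field $\mathcal K$, and it contains the
monodromy; see Ref.~\cite{vdPS}, including its Appendix~D for several variables. Let
$\mathcal G_\tau$ be the closed normal subgroup that acts trivially on every $V_{\tau'}$ with
$\tau'\ne\tau$.

Move $x_{1,\tau_1}$ along a Brunnian word in simple loops around
$x_{2,\tau_2},\ldots,x_{k,\tau_k}$. Any other copy of the system either does not contain the
moving variable, or is regular at one of these $k-1$ points. Its monodromy is trivial in both
cases. By Step~2, $\mathcal G_\tau$ therefore acts on $V_\tau$ as an infinite group.

Suppose that $J(x_\tau)$ has a finite orbit under $\mathcal G_\tau$. Then it is fixed by the
identity component $\mathcal G_\tau^0$. By Step~1, so is $\Psi(x_\tau)$. Since
$\mathcal G_\tau^0$ is normal in $\mathcal G$, it fixes the whole $\mathcal G$--orbit of
$\Psi(x_\tau)$.

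This orbit spans $V_\tau$. If it did not, its $\mathcal L$--span would be a proper
$\mathcal G$--stable subspace of $\mathcal L^{\mathcal O}$. The reduced echelon basis of that
subspace would be $\mathcal G$--invariant, hence rational. The components of $\Psi(x_\tau)$
would then satisfy a linear relation over $\mathcal K$, contrary to Step~1. So
$\mathcal G_\tau^0$ acts trivially on $V_\tau$, and $\mathcal G_\tau$ acts as a finite group.
This is a contradiction.

Thus $\mathcal G_\tau$ moves $J(x_\tau)$ through infinitely many values, while it fixes
$\mathcal K$ and all other $J(x_{\tau'})$. No $J(x_\tau)$ is therefore algebraic over the field
generated by $\mathcal K$ and the others, as asserted.

\end{document}
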